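\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
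\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uE}{\underline{E}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Loc}[1]{\operatorname{Loc}\langle #1\rangle}
\newcommand{\Loco}[1]{\operatorname{Loc}_{\otimes}\langle #1\rangle}
\newcommand{\thick}[1]{\operatorname{thick}\langle #1\rangle}

\begin{document}

\title[A direct proof of equivariant Quillen stratification]{A direct proof of Quillen stratification\\ in equivariant homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Barthel, Castellana, Heard, Naumann, and Pol on Quillen stratification in equivariant homotopy theory. The first describes the tensor-triangular geometry of a commutative equivariant ring spectrum through its geometric fixed points. We derive it from a double coset formula, without nilpotence theorems, homological spectra, or \'etale descent.

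The second is the cohomological stratification of Borel-equivariant Lubin--Tate theory. Here a Mayer--Vietoris argument on the circle replaces the theory of Drinfel'd level structures, and transfers of units identify the Balmer spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group $G$ and a field $k$ of characteristic $p$, Quillen \cite{Qui71} cut the spectrum of the cohomology ring into locally closed pieces:
\[
\Spec H^{\bullet}(G,k)=\bigsqcup_{(A)}V_A^+/W_G(A).
\]
In this formula $A$ runs through the elementary abelian $p$-subgroups up to conjugacy, $W_G(A)=N_G(A)/A$, and $V_A^+$ is the part of $\Spec H^{\bullet}(A,k)$ that comes from no proper subgroup of $A$. Benson, Iyengar, and Krause \cite{BIK11} later used it to classify the localizing ideals of modular representation theory.

The two main theorems of Barthel, Castellana, Heard, Naumann, and Pol \cite{BCHNP} carry this picture into equivariant homotopy theory:
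\begin{enumerate}
\item For every commutative $G$-ring spectrum $R$, the Balmer spectrum of $R$-modules has a similar decomposition, with pieces given by the geometric fixed points of $R$. Stratification descends from these pieces.
\item For Borel-equivariant Lubin--Tate theory $E$, thick and localizing ideals are both classified by $\Spec(E^0(BG))$.
\end{enumerate}
The purpose of this paper is to prove both theorems, in their original generality, by elementary arguments.

\subsection*{Main results}

We write $\Mod_G(R)$ for the category of $R$-modules in genuine $G$-spectra and $\Perf_G(R)$ for its compact objects. A category of this kind is \emph{stratified} if support matches its localizing ideals with the subsets of its Balmer spectrum.

\begin{thmx}[{\cite[Theorem A]{BCHNP}}]\label{thm:A}
Let $G$ be a finite group and $R\in\CAlg(\Sp_G)$.
\begin{enumerate}
\item[(a)] Geometric fixed points induce a bijection
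\[
\bigsqcup_{(H)\subseteq G}\Spc(\Perf(\Phi^HR))/W_G(H)\longrightarrow\Spc(\Perf_G(R)),
\]
which maps each summand homeomorphically onto a locally closed subset.
\item[(b)] If every $\Mod(\Phi^HR)$ is stratified with Noetherian spectrum, then so is $\Mod_G(R)$.
\end{enumerate}
If $R$ is $\F$-nilpotent for a family $\F$, only the subgroups $H\in\F$ are needed in (a) and (b).
\end{thmx}

We begin the proof with the large objects, for which there is a complete answer that needs no hypothesis on $R$.

\begin{thmx}\label{thm:B}
The assignment $\cat L\mapsto(\Loc{\Phi^H\cat L})_{(H)}$ is a bijection
\[
\begin{Bmatrix}\text{Localizing ideals}\\ \text{of }\Mod_G(R)\end{Bmatrix}
\xrightarrow{\ \sim\ }
\prod_{(H)\subseteq G}
\begin{Bmatrix}W_G(H)\text{-stable localizing}\\ \text{ideals of }\Mod(\Phi^HR)\end{Bmatrix}.
\]
\end{thmx}

This follows in a few lines from isotropy separation and a double coset formula. Applied to compact objects, it shows that the map in Theorem~\ref{thm:A} is onto. Induced modules then separate the Weyl orbits, and part (b) reduces to the fact that an orbit has only two invariant subsets.

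\begin{thmx}[{\cite[Theorem D]{BCHNP}}]\label{thm:C}
Let $E$ be a Lubin--Tate theory of height $n$ at the prime $p$, let $G$ be a finite group, and let $\uE$ be the associated Borel $G$-spectrum. Then $\Mod_G(\uE)$ is cohomologically stratified. There is a homeomorphism, followed by a decomposition into locally closed subspaces,
\[
\Spc(\Perf_G(\uE))\cong\Spec(E^0(BG))=\bigsqcup_{(A)}\Spec(\pi_0\Phi^A\uE)/W_G^Q(A).
\]
Here $A$ runs through the conjugacy classes of abelian $p$-subgroups of rank at most $n$, and $W^Q_G(A)=N_G(A)/C_G(A)$. Consequently, localizing ideals correspond to subsets of $\Spec(E^0(BG))$, thick ideals of compact objects correspond to specialization closed subsets, and the telescope conjecture holds in $\Mod_G(\uE)$.
\end{thmx}

Two observations take us from Theorem~\ref{thm:A} to Theorem~\ref{thm:C}. First, embed $A$ in a torus $T$, so that $BA\to BT$ is a tower of circle bundles. Because the circle is connected, restricting a $\Phi^A\uE$-module $M$ to $E^{BT}$ and extending back gives a module finitely built from $M$. The residue fields of the power series ring $E^0(BT)$ therefore control $\Mod(\Phi^A\uE)$, and we never need to know whether $\pi_0\Phi^A\uE$ is regular. Second, any two points of $\Spc(\Perf_G(\uE))$ are separated by a class $\Nm_A^G(1+y)-1\in E^0(BG)$, where $\Nm$ is the transfer for the spectrum of units of $E$.

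\subsection*{Relation to previous work}

Theorems~\ref{thm:A} and~\ref{thm:C}, and the plan of deducing the second from the first, belong to \cite{BCHNP}. The use of geometric fixed points in this context goes back to Strickland and to Balmer--Sanders \cite{BS17}. The table compares the two proofs.

\medskip
\begin{center}\small
\begin{tabular}{|p{2.5cm}|p{5.2cm}|p{3.5cm}|}
\hline
Step & Input in \cite{BCHNP} & Replacement\\
\hline
The strata cover and are disjoint & A nilpotence theorem, the surjectivity criterion of \cite{Bal18}, and the description of $\Spc(\Sp_G^c)$ in \cite{BS17} & Isotropy separation\\
\hline
The strata are orbit spaces & Descent for separable algebras of finite degree \cite{Bal16} & Double coset formula\\
\hline
Stratification descends & Zariski and finite \'etale descent of minimality & Theorem~\ref{thm:B}\\
\hline
$\Mod(\Phi^A\uE)$ is stratified & Regularity of rings of level structures \cite{Str97}, their comparison with $\pi_0\Phi^A\uE$, and \cite{DS16} & Circle bundles and Koszul objects\\
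\hline
The spectrum for general $G$ & The Quillen-type theorem of Mathew, Naumann, and Noel, and global homotopy theory & Transfers of units\\
\hline
\end{tabular}
\end{center}
\medskip

The first three steps have since been generalized in \cite{BCHS,BCHNPS,BHSZ}. Those results rest on homological residue fields or on coequalizer theorems for Balmer spectra, and we use none of them. We know of no earlier proof of Theorem~\ref{thm:C} that avoids level structures. The remaining results of \cite{BCHNP}, namely the regularity theorem, the refinement for global ring spectra, and the further examples, are neither used nor reproved here.

Several of our ideas have precedents. Theorem~\ref{thm:B} is close to the split equalizer for localizing ideals in \cite[Theorem A]{BCHNPS}, and Lemma~\ref{lem:generate} is an instance of weak descendability in the sense of \cite{BHSZ}. The comparison of an abelian group with a torus is due to Mathew \cite{Mat15}, who exploited the connectedness of the torus for cochains with field coefficients; see also \cite{Bar22}. Their theorems require a faithful Galois extension. The map $E^{BT}\to E^{BA}$ is not faithful, and Lemma~\ref{lem:circle} isolates the part of Mathew's idea that does not need faithfulness. Taking the norm of $1+y$ imitates the use of the Evens norm in the algebraic proof of Quillen's theorem \cite[\S5.6]{Ben91}. Lemmas~\ref{lem:comparison}, \ref{lem:residue}, and~\ref{lem:vanishing} are known, and we include proofs so that the whole argument is visible.

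\subsection*{Outline of the document}

Section~\ref{sec:tt} collects the tensor-triangular background. Theorem~\ref{thm:B} is proved in Section~\ref{sec:loc} and Theorem~\ref{thm:A} in Section~\ref{sec:quillen}. Section~\ref{sec:circle} is non-equivariant and independent of those two. Theorem~\ref{thm:C} is proved in Section~\ref{sec:E}. The results quoted from the literature are stated in the Recollections.

\subsection*{Notations and conventions}

Commutative ring spectra are $\mathbb E_\infty$-algebras, and no norms are assumed on $R$. Ideals are $\otimes$-ideals. We write $\thick{-}$, $\Loc{-}$, and $\Loco{-}$ for the thick subcategory, localizing subcategory, and localizing ideal generated by a class of objects. For a non-equivariant ring $S$ the unit generates $\Mod(S)$, so localizing subcategories of $\Mod(S)$ and thick subcategories of $\Perf(S)$ are automatically ideals. Duals are denoted by $\mathbb D$. We fix representatives of the conjugacy classes of subgroups of $G$, and the index $(H)$ runs through them.

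\section{Tensor-triangular preliminaries}\label{sec:tt}

In this section $\cat T$ is a rigidly-compactly generated tt-category, with unit $\unit$ and compact objects $\cat T^c$.

\subsection{Primes and stratification}

\begin{Rec}[{\cite[Theorem 2.1]{Nee96}}]\label{rec:neeman}
Let $\cat S$ be a set of compact objects of $\cat T$.
\begin{enumerate}
\item[(a)] An object of $\cat T^c$ that lies in $\Loc{\cat S}$ lies in $\thick{\cat S}$.
\item[(b)] If $z$ is compact in $\cat T/\Loc{\cat S}$, then $z\oplus\Sigma z$ is isomorphic to the image of an object of $\cat T^c$.
\end{enumerate}
\end{Rec}

\begin{Rec}[{\cite[\S2]{Bal05}}]\label{rec:balmer}
The sets $\supp(x)=\{\cat P\mid x\notin\cat P\}$ form a basis of closed subsets of the space $\Spc(\cat T^c)$ of prime ideals. The closure of $\cat P$ consists of the primes contained in $\cat P$. If a thick ideal is disjoint from a $\otimes$-multiplicative set of objects, then it lies in a prime that is still disjoint from that set \cite[Lemma 2.2]{Bal05}. Every thick ideal is radical, since $x$ is a retract of $x\otimes x\otimes\mathbb Dx$.
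\end{Rec}

\begin{Rec}[\cite{BF11,BHS23}]\label{rec:strat}
Suppose that $\Spc(\cat T^c)$ is Noetherian. Each prime $\cat P$ has a nonzero idempotent $g_{\cat P}\in\cat T$, natural under tt-equivalences. It is the tensor product of the acyclization idempotent of $\overline{\{\cat P\}}$ and the idempotent of the localization killing $\cat P$. Thus, for compact $x$,
\begin{equation}\label{eq:gP}
x\in\cat P\ \Rightarrow\ x\otimes g_{\cat P}=0,
\qquad
x\notin\cat P\ \Rightarrow\ g_{\cat P}\in\Loco{x}.
\end{equation}
One sets $\Supp(M)=\{\cat P\mid g_{\cat P}\otimes M\neq0\}$ and calls $\cat T$ \emph{stratified} if $\Supp$ is a bijection from localizing ideals to subsets of $\Spc(\cat T^c)$. This holds if and only if each $\Loco{g_{\cat P}}$ is a minimal nonzero localizing ideal \cite[Theorems 3.21 and 4.1]{BHS23}, and it implies the telescope conjecture \cite[Theorem 9.11]{BHS23}. Whether or not $\cat T$ is stratified, the thick ideals of $\cat T^c$ correspond to the specialization closed subsets \cite[Theorem 4.10]{Bal05}.
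\end{Rec}

\subsection{The comparison map}

\begin{Rec}[{\cite[\S5]{Bal10}}]\label{rec:rho}
Put $\Lambda=\End(\unit)$. The formula
\[
\rho_0(\cat P)=\{f\in\Lambda\mid\cone(f)\notin\cat P\}
\]
defines a continuous map $\rho_0\colon\Spc(\cat T^c)\to\Spec(\Lambda)$, natural in $\cat T$. The same formula on homogeneous elements gives a continuous map $\rho$ to $\Spec^h(\End^*(\unit))$. As in \cite{BCHNP}, we call $\cat T$ \emph{cohomologically stratified} if $\End^*(\unit)$ is Noetherian, $\End^*(x)$ is finitely generated over it for all compact $x$, the map $\rho$ is a homeomorphism, and $\cat T$ is stratified.
\end{Rec}

\begin{Not}
For a finite sequence $\mathbf f=(f_1,\dots,f_k)$ in $\Lambda$, we write
\[
M/\mathbf f=M\otimes\cone(f_1)\otimes\dots\otimes\cone(f_k).
\]
Each $f_i^2$ acts as zero on this object. If $f$ acts as zero on $M$, then $M\to M/f$ is split injective.

We call $\cat T$ \emph{finite} if $\Lambda$ is Noetherian and $\Hom(x,y)$ is a finitely generated $\Lambda$-module for all compact $x$ and $y$. The module $\Hom(x,y)/f$ embeds in $\Hom(x,y/f)$. For finite $\cat T$ and a sequence $\mathbf f$ in a prime $\p\subset\Lambda$, Nakayama's lemma therefore gives
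\begin{equation}\label{eq:nakayama}
\Hom(x,y)_{\p}\neq0\ \Longrightarrow\ \Hom(x,y/\mathbf f)_{\p}\neq0.
\end{equation}
\end{Not}

\begin{Lem}[{cf.\ \cite[Theorem 7.3]{Bal10}, \cite[Corollary 2.8]{Lau23}}]\label{lem:comparison}
If $\cat T$ is finite and $\rho_0$ is injective, then $\rho_0$ is a homeomorphism.
\end{Lem}

\begin{proof}
It suffices to show that $\rho_0(\supp(x))=V(\ann(x))$ for compact $x$, where $\ann(x)$ is the annihilator of $\mathrm{id}_x$. Indeed, the case $x=\unit$ shows that $\rho_0$ is bijective, and a bijection that sends basic closed sets to closed sets is a closed map.

If $f\in\ann(x)$, then $x$ is a retract of $x/f$, so $x\notin\cat P$ implies $f\in\rho_0(\cat P)$. Conversely, let $\p\supseteq\ann(x)$ be a prime, generated by $\mathbf f$. By \eqref{eq:nakayama}, the object $x/\mathbf f$ is not in the thick ideal of objects annihilated by some element of $\Lambda\setminus\p$. So there is a prime $\cat P$ containing that ideal but not $x/\mathbf f$. It contains $\cone(s)$ for all $s\notin\p$, and it contains neither $x$ nor any $\cone(f_i)$. Hence $\cat P\in\supp(x)$ and $\rho_0(\cat P)=\p$.
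\end{proof}

\section{Localizing ideals in stable equivariant homotopy theory}\label{sec:loc}

We now fix a finite group $G$ and $R\in\CAlg(\Sp_G)$. After expressing geometric fixed points as a base change, we prove the double coset formula and deduce Theorem~\ref{thm:B}.

\subsection{Recollections on geometric fixed points}

\begin{Rec}\label{rec:gfp}
The orbits $G/H_+$ are self-dual compact generators of $\Sp_G$. Hence $\Mod_G(R)$ is rigidly-compactly generated by the algebras
\[
R_H=R\otimes\mathbb D(G/H_+).
\]
The functor $\Phi^H\colon\Sp_G\to\Sp$ is symmetric monoidal, preserves colimits, and takes $\Sigma^\infty X$ to $\Sigma^\infty X^H$.

Let $\F_H$ consist of the conjugates of the proper subgroups of $H$, and let $E\F_H$ be its universal space. The cofiber $\tE\F_H$ of $(E\F_H)_+\to S^0$ is an idempotent algebra that kills $G/K_+$ for $K\in\F_H$. We put
\[
B_H=R_H\otimes\tE\F_H.
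\]
Base change to $\mathbb D(G/H_+)$ identifies with restriction $\Sp_G\to\Sp_H$, and further base change to $\tE\F_H$ identifies with $\Phi^H\colon\Sp_H\to\Sp$; see \cite[Theorem 1.1]{BDS15}, \cite[\S II.9]{LMS86}, and \cite[Theorems 5.32 and 6.11]{MNN17}. Passing to modules over $R$ gives symmetric monoidal equivalences
\[
\Mod_G(R_H)\simeq\Mod_H(R),\qquad\Mod_G(B_H)\simeq\Mod(\Phi^HR),
\]
under which $\Phi^HM=B_H\otimes_RM$. We treat them as identifications and omit forgetful functors from the notation. By construction, $\Mod_G(B_H)$ is the quotient of $\Mod_G(R_H)$ by the localizing subcategory generated by the compact objects $R_H\otimes G/K_+$ with $K\in\F_H$.
\end{Rec}

\begin{Not}
The Weyl group $W_G(H)$ acts on $G/H$, and hence on $B_H$ by $R$-algebra automorphisms. This is the action in Theorem~\ref{thm:A}. We write $wN$ for the base change of a $B_H$-module $N$ along $w$. Thus $w\Phi^HM\simeq\Phi^HM$ for every $R$-module $M$. For a $G$-map $f\colon G/K\to G/H$, we write $f^*$ for base change along the induced map $R_H\to R_K\to B_K$.
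\end{Not}

\subsection{The double coset formula and its consequences}

\begin{Lem}\label{lem:mackey}
For subgroups $H,K\subseteq G$ and an $R_H$-module $N$, we have
\[
B_K\otimes_RR_H\simeq\prod_{f\colon G/K\to G/H}B_K
\qquad\text{and}\qquad
\Phi^KN\simeq\bigoplus_{f\colon G/K\to G/H}f^*N.
\]
In particular, $\Phi^HN\simeq\bigoplus_{w\in W_G(H)}w(B_H\otimes_{R_H}N)$.
\end{Lem}

\begin{proof}
The $G$-set $G/K\times G/H$ is the disjoint union of the graphs of the maps $f$ and of orbits with isotropy in $\F_K$. The latter are killed by $\tE\F_K$. So restriction to the graphs gives the first equivalence. It is an equivalence of $B_K$-algebras, and $R_H$ acts on the factor indexed by $f$ through $f$. Applying $-\otimes_{R_H}N$ gives the second.
\end{proof}

\begin{Lem}\label{lem:generate}
The $R$-module $R$ lies in $\Loc{B_H\mid (H)\subseteq G}$.
\end{Lem}

\begin{proof}
The fiber $R_H\otimes(E\F_H)_+$ of $R_H\to B_H$ is built from the modules $R_K$ with $K\in\F_H$. By induction on $|H|$, every $R_H$ lies in the given subcategory. Now take $H=G$.
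\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a localizing ideal $\cat L$, put $\cat L_H=\Loc{\Phi^H\cat L}$. This is stable under $W_G(H)$. We claim that
\begin{equation}\label{eq:detect}
M\in\cat L\quad\Longleftrightarrow\quad\Phi^HM\in\cat L_H\ \text{ for all }(H).
\end{equation}
The forward implication is clear. The forgetful functor from $B_H$-modules to $R$-modules preserves colimits and sends $\Phi^H\cat L=B_H\otimes_R\cat L$ into $\cat L$, so it sends $\cat L_H$ into $\cat L$. The right side of \eqref{eq:detect} thus gives $B_H\otimes_RM\in\cat L$ for all $(H)$, and then $M\in\cat L$ by Lemma~\ref{lem:generate}. This proves the claim, and with it injectivity.

Given stable localizing ideals $\cat N_H$, let $\cat L$ be the ideal of all $M$ with $\Phi^HM\in\cat N_H$ for every $(H)$. Then $\cat L_H\subseteq\cat N_H$. Let $N\in\cat N_H$, viewed as an $R$-module. Lemma~\ref{lem:mackey} gives $\Phi^HN\simeq\bigoplus_wwN\in\cat N_H$. If $K$ is not conjugate to $H$, then $\Phi^KN=0$: either there is no map $G/K\to G/H$, or $K\in\F_H$ and $\Phi^K\tE\F_H=0$. Hence $N\in\cat L$. As $N$ is a summand of $\Phi^HN$, it lies in $\cat L_H$.
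\end{proof}

\section{Strong Quillen stratification}\label{sec:quillen}

This section proves Theorem~\ref{thm:A}. We abbreviate
\[
\V=\Spc(\Perf_G(R)),\qquad\V_H^+=\Spc(\Perf(\Phi^HR)),
\]
and write $\varphi_H\colon\V_H^+\to\V$ for the map induced by $\Phi^H$. It is constant on Weyl orbits.

\subsection{The decomposition result}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
\emph{The images cover.} Suppose that $\cat P\in\V$ lies in the image of no $\varphi_H$. For each $(H)$, the ideal $\thick{\Phi^H\cat P}$ must then contain $\Phi^Hs_H$ for some compact $s_H\notin\cat P$. Otherwise Recollection~\ref{rec:balmer} would give a prime that contains $\Phi^H\cat P$ and avoids $\{\Phi^Hs\mid s\notin\cat P\}$, and this prime would map to $\cat P$.

Put $s=\bigotimes_{(H)}s_H$, so that $s\notin\cat P$. By \eqref{eq:detect}, $s$ lies in the localizing ideal $\Loc{\cat P}$. Then $s\in\cat P$ by Recollection~\ref{rec:neeman}(a), a contradiction.

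\smallskip
\emph{The images are disjoint and locally closed.} The module $\Phi^KR_H$ is free, of rank the number of maps $G/K\to G/H$. So a point of $\im(\varphi_K)$ lies in $\supp(R_H)$ exactly when $K$ is subconjugate to $H$. The point therefore determines the conjugacy class of $K$, and
\[
\im(\varphi_H)=\supp(R_H)\setminus\bigcup_{K\subsetneq H}\supp(R_K).
\]

\smallskip
\emph{Each image is an orbit space.} Write $W=W_G(H)$, and let $z$ be a compact $B_H$-module. By Recollection~\ref{rec:neeman}(b), there is a compact $R_H$-module $y$ with $B_H\otimes_{R_H}y\simeq z\oplus\Sigma z$. It is also compact over $R$, because the generators $R_H\otimes G/K_+$ are. By Lemma~\ref{lem:mackey}, its support $\supp_R(y)\subseteq\V$ satisfies
\begin{equation}\label{eq:saturation}
\varphi_H^{-1}(\supp_R(y))=\supp(\Phi^Hy)=W\cdot\supp(z).
\end{equation}

Let $Z\subseteq\V_H^+$ be closed and $W$-stable, and let $\cat Q\notin Z$. For each $w\in W$, choose $z_w$ whose support contains $Z$ but not $w\cat Q$. For $z=\bigotimes_wz_w$, the set $W\cdot\supp(z)$ contains $Z$ but not $\cat Q$. So $Z$ is an intersection of sets of the form \eqref{eq:saturation}, and hence is the preimage of a closed subset of $\V$. In other words, the topology of $\V^+_H/W$ is induced from $\V$.

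Finally, suppose that $\varphi_H(\cat Q)=\varphi_H(\cat Q')$. By the previous paragraph, each of the two primes lies in the closure of the orbit of the other. This gives $\cat Q\subseteq w\cat Q'\subseteq v\cat Q$ for some $w,v\in W$. Since $v$ has finite order, $v\cat Q=\cat Q$, and so $\cat Q=w\cat Q'$.
\end{proof}

\subsection{Stratification for equivariant ring spectra}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:A}]
Under the hypothesis of (b), the space $\V$ is a finite union of continuous images of Noetherian spaces, so it is Noetherian. Fix $\cat P\in\V$. We first check that
\[
\Supp(\Phi^Hg_{\cat P})\subseteq\varphi_H^{-1}(\cat P).
\]
If $\varphi_H(\cat Q)\neq\cat P$, choose a compact $x$ that lies in exactly one of these two primes. By \eqref{eq:gP}, one of the objects $g_{\cat Q}$ and $\Phi^Hg_{\cat P}$ is killed by $\Phi^Hx$, and the other lies in $\Loco{\Phi^Hx}$. So their tensor product vanishes, as required.

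Now let $\cat L\subseteq\Loco{g_{\cat P}}$ be a localizing ideal. By Theorem~\ref{thm:B} and the hypothesis, $\cat L$ is determined by the $W_G(H)$-stable sets $\Supp(\cat L_H)\subseteq\varphi_H^{-1}(\cat P)$. By part (a), one of the fibers $\varphi_H^{-1}(\cat P)$ is a single orbit and the others are empty. This leaves at most two possibilities for $\cat L$. Thus $\Loco{g_{\cat P}}$ is minimal, which proves (b).

If $R$ is $\F$-nilpotent, then by definition it lies in the thick ideal of $\Sp_G$ generated by the $G/K_+$ with $K\in\F$. For $H\notin\F$ the functor $\Phi^H$ kills these objects, so $\Phi^HR=0$. Such an $H$ contributes an empty stratum to (a) and an empty condition to (b).
\end{proof}

For completeness we also derive the colimit formula of \cite[Theorem 4.3(a)]{BCHNP}. It is not used below. Let $\mathcal O_{\F}(G)$ be the category of orbits with isotropy in $\F$, and put $\V_H=\Spc(\Perf_G(R_H))\cong\Spc(\Perf_H(R))$.

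\begin{Cor}
If $R$ is $\F$-nilpotent, then $\colim_{G/H\in\mathcal O_{\F}(G)}\V_H\to\V$ is a homeomorphism.
\end{Cor}

\begin{proof}
For $f\colon G/K\to G/H$, let $\varphi_f\colon\V_K^+\to\V_H$ be induced by $f^*$. These maps cover $\V_H$, by Theorem~\ref{thm:A}(a) for the ring $R_H$ and the first formula of Lemma~\ref{lem:mackey}. In the colimit, $\varphi_f(\cat Q)$ is identified with $\varphi_{\mathrm{id}}(\cat Q)\in\V_K$, and this class depends only on the Weyl orbit of $\cat Q$. So the bijection of Theorem~\ref{thm:A}(a) factors through a surjection onto the colimit. Hence our map is a continuous bijection, and each $\psi\colon\V_H\to\V$ has finite fibers.

It remains to see that $\psi$ is closed. For a compact $R_H$-module $y$, Lemma~\ref{lem:mackey} shows that $\varphi_K(\cat Q)\in\supp_R(y)$ if and only if $\varphi_f(\cat Q)\in\supp(y)$ for some $f$. Thus $\psi(\supp(y))=\supp_R(y)$ is closed. Every closed set is a filtered intersection of supports, and a map with finite fibers preserves filtered intersections.
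\end{proof}

\section{Stratification via circle bundles}\label{sec:circle}

The aim of this section is to stratify the modules over $E^{BA}[e^{-1}]$, where $A$ is a finite abelian $p$-group and $e\in E^0(BA)$ is arbitrary. We do so with the residue fields of a torus.

\subsection{Cochains on circle bundles}

\begin{Def}
A map $S\to L$ of commutative ring spectra is \emph{tight} if $L\otimes_SM\in\thick{M}$ for every $L$-module $M$. Here $L$ acts on $L\otimes_SM$ through the left factor.
\end{Def}

\begin{Rem}\label{rem:tight}
A localization $S\to S[e^{-1}]$ is tight. A composite $S\to S'\to L$ of tight maps is tight, since
\[
L\otimes_SM\simeq L\otimes_{S'}(S'\otimes_SM)\in\thick{L\otimes_{S'}M}\subseteq\thick{M}.
\]
\end{Rem}

\begin{Rec}\label{rec:E}
A Lubin--Tate theory $E$ of height $n$ is a complex orientable commutative ring spectrum with $\pi_*E=E^0[u^{\pm1}]$ and $|u|=2$. The ring $E^0$ is a complete regular local ring of residue characteristic $p$. We fix an orientation and use $u$ to place Thom and Euler classes in degree zero. The $p$-series $[p](t)$ is a unit multiple of a monic polynomial of degree $p^n$.

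Let $A=\prod_{i=1}^r\mathbb Z/m_i$ be a $p$-group, embedded factorwise in $T=(S^1)^r$. Then
\[
E^*(BT)=E^*[\![x_1,\dots,x_r]\!],\qquad
E^*(BA)=E^*(BT)/([m_1](x_1),\dots,[m_r](x_r));
\]
see \cite[\S5]{HKR00}. In particular, $E^0(BT)$ is regular Noetherian and $E^0(BA)$ is a complete local ring.
\end{Rec}

\begin{Lem}\label{lem:circle}
If $Y\to X$ is a principal $S^1$-bundle, then $E^X\to E^Y$ is tight.
\end{Lem}

\begin{proof}
The fiber of $E^X\to E^Y$ is the free $E^X$-module on the Thom class, and Thom classes are preserved by pullback. So the canonical map $E^Z\otimes_{E^X}E^Y\to E^{Z\times_XY}$ is an equivalence for every $Z\to X$. For $Z=Y$ we obtain an equivalence of commutative ring spectra
\[
E^Y\otimes_{E^X}E^Y\simeq E^{Y\times_XY}\simeq E^{Y\times S^1},
\]
under which multiplication becomes restriction to $Y\times\{1\}$.

Every map $J\to S^1$ thus makes $E^{Y\times J}$ an $E^Y$-bimodule. Since $S^1$ is connected, a contractible $J$ is equivalent to $\{1\}$ in the $\infty$-category of spaces over $S^1$, and so it yields the diagonal bimodule $E^Y$. Cover $S^1$ by two arcs that meet in two points. The Mayer--Vietoris sequence is then a fiber sequence of bimodules
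\[
E^Y\otimes_{E^X}E^Y\longrightarrow E^Y\oplus E^Y\longrightarrow E^Y\oplus E^Y.
\]
Applying $-\otimes_{E^Y}M$ exhibits $E^Y\otimes_{E^X}M$ as the fiber of a self-map of $M\oplus M$.
\end{proof}

\subsection{Residue fields along tight maps}

\begin{Not}
In this subsection, $S$ is a commutative ring spectrum with $\pi_*S=S_0[u^{\pm1}]$, where $|u|=2$ and $S_0$ is regular Noetherian. For $\p\in\Spec(S_0)$, choose a sequence $\mathbf t$ in $\p$ that is a regular system of parameters of $(S_0)_{\p}$, and put $K(\p)=S_{\p}/\mathbf t$. Then $\pi_*K(\p)=\kappa(\p)[u^{\pm1}]$, where $\kappa(\p)$ is the residue field.
\end{Not}

\begin{Lem}[cf.\ \cite{HPS97,DS16}]\label{lem:residue}\leavevmode
\begin{enumerate}
\item[(a)] For every $S$-module $M$, the module $M\otimes_SK(\p)$ is a sum of shifts of $K(\p)$.
\item[(b)] The modules $K(\p)$ generate $\Mod(S)$ as a localizing subcategory.
\end{enumerate}
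\end{Lem}

\begin{proof}
(a) Since $\pi_1(S_{\p}/t_i)=0$, a self-map of $S_{\p}/t_i$ is determined by its value on the unit class. So $t_i$ acts as zero on $S_{\p}/t_i$, and hence on $N=M\otimes_SK(\p)$. It follows that $\pi_*N$ is a module over the graded field $\kappa(\p)[u^{\pm1}]$, and that $N\to N/\mathbf t\simeq N\otimes_SK(\p)$ has a retraction $r$. Any class $a\colon\Sigma^jS\to N$ then extends to the map $r\circ(a\otimes1)\colon\Sigma^jK(\p)\to N$. Extending the members of a homogeneous basis of $\pi_*N$ gives the required equivalence.

(b) It suffices to show that every $N\neq0$ receives a nonzero map from a shift of some $K(\p)$. Among the finite sequences $\mathbf f$ with $N/\mathbf f\neq0$, choose one for which the ideal $\p=(\mathbf f)$ is maximal, and put $N'=N/\mathbf f$. Elements of $\p$ act nilpotently on $N'$. All other elements act invertibly, by maximality. So $\p$ is prime, $N'$ is $\p$-local, and $N'/\mathbf t\neq0$. Up to a shift, $N'/\mathbf t$ is the spectrum of $S$-linear maps from $K(\p)$ to $N'$. As $N'\in\thick{N}$, the spectrum of maps from $K(\p)$ to $N$ is nonzero too.
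\end{proof}

\begin{Prop}\label{prop:ascent}
Let $S\to L$ be tight. Suppose that it identifies $\pi_*L$ with $L_0[u^{\pm1}]$, where $L_0=(S_0/I)[e^{-1}]$ for an ideal $I$ and an element $e$ of $S_0$. Then $\rho_0\colon\Spc(\Perf(L))\to\Spec(L_0)$ is a homeomorphism, and $\Mod(L)$ is stratified.
\end{Prop}

\begin{proof}
Put $k(\p)=L\otimes_SK(\p)$. For an $L$-module $M$, let $\sigma(M)$ be the set of $\p\in\Spec(S_0)$ for which $M\otimes_Lk(\p)\simeq M\otimes_SK(\p)$ is nonzero. The homotopy groups of this module are $\kappa(\p)$-vector spaces on which $I$ acts as zero and $e$ acts invertibly. So $\sigma(M)$ lies in the subset $\Spec(L_0)$ of $\Spec(S_0)$. We claim that
\begin{equation}\label{eq:fields}
\Loc{M}=\Loc{k(\p)\mid\p\in\sigma(M)}.
\end{equation}
By Lemma~\ref{lem:residue}(b), $M$ is built from the modules $M\otimes_Lk(\p)\in\Loc{k(\p)}$. This gives one inclusion. For the other, let $\p\in\sigma(M)$ and $N=M\otimes_Lk(\p)\in\Loc{M}$. By Lemma~\ref{lem:residue}(a), $L\otimes_SN$ is a nonempty sum of shifts of $k(\p)$. By tightness it lies in $\thick{N}$. Hence $k(\p)\in\Loc{M}$.

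Since $L_0$ is Noetherian, $\Mod(L)$ is finite. If $x$ is a perfect $L$-module, then \eqref{eq:nakayama} shows that $\sigma(x)$ is the support of the finitely generated $L_0$-module $\pi_0x\oplus\pi_1x$. Write this closed set as $V(\mathbf f)$. Again by \eqref{eq:nakayama}, we have $\sigma(L/\mathbf f)=V(\mathbf f)$. Thus $\thick{x}=\thick{L/\mathbf f}$ by \eqref{eq:fields} and Recollection~\ref{rec:neeman}(a). It follows that a prime $\cat P$ contains $x$ if and only if some $f_i$ lies outside $\rho_0(\cat P)$. So $\rho_0$ is injective, and it is a homeomorphism by Lemma~\ref{lem:comparison}.

For minimality, let $\q\in\sigma(g_{\cat P})$ and $f\in L_0$. We apply \eqref{eq:gP} to $\cone(f)$. If $f\notin\rho_0(\cat P)$, then $f$ acts invertibly on $g_{\cat P}\otimes_Lk(\q)\neq0$, so $f\notin\q$. If $f\in\rho_0(\cat P)$, then $g_{\cat P}\in\Loc{L/f}$, so $k(\q)/f\neq0$ and $f\in\q$. Thus $\q=\rho_0(\cat P)$. By \eqref{eq:fields}, every nonzero object of $\Loc{g_{\cat P}}$ generates the same localizing subcategory as $k(\rho_0(\cat P))$. Hence $\Loc{g_{\cat P}}$ is minimal.
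\end{proof}

\begin{Cor}\label{cor:abelian}
Let $A$ be a finite abelian $p$-group, $e\in E^0(BA)$, and $L=E^{BA}[e^{-1}]$. Then $\Mod(L)$ is stratified, and $\rho_0\colon\Spc(\Perf(L))\to\Spec(\pi_0L)$ is a homeomorphism.
\end{Cor}

\begin{proof}
The map $B\mathbb Z/m\to BS^1$ is the circle bundle of the $m$-th power of the tautological line bundle. So $BA\to BT$ is a composite of $r$ principal circle bundles. By Lemma~\ref{lem:circle} and Remark~\ref{rem:tight}, the map $E^{BT}\to L$ is tight. By Recollection~\ref{rec:E}, Proposition~\ref{prop:ascent} applies to it.
\end{proof}

\section{The Balmer spectrum for Borel-equivariant \texorpdfstring{$E$}{E}-theory}\label{sec:E}

We now specialize to the Borel $G$-spectrum $R=\uE=F(EG_+,E)$, whose $H$-fixed points are $E^{BH}$. We describe its strata, show that $E^0(BG)$ separates their points, and conclude.

\subsection{The geometric fixed points}

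\begin{Rec}\label{rec:euler}
Let $U_H$ be the reduced complex regular representation of $H$, and let $e_H\in E^0(BH)$ be its Euler class. This class is invariant under automorphisms of $H$. It restricts to zero on every proper subgroup, since such a subgroup fixes a nonzero vector of $U_H$. As an $H$-space, $\tE\F_H$ is $\colim_kS^{kU_H}$. The Thom isomorphism therefore gives the familiar equivalence of $E^{BH}$-algebras
\[
\Phi^H\uE\simeq E^{BH}[e_H^{-1}].
\]
On $\pi_0^G$, the Weyl-equivariant map $R_H\to B_H$ is thus the localization of $E^0(EG\times_GG/H)=E^0(BH)$ at $e_H$. It follows that $N_G(H)$ acts on $\pi_0\Phi^H\uE$ through conjugation on $H$. In particular, $C_G(H)$ acts trivially on this ring.
\end{Rec}

\begin{Lem}[{cf.\ \cite[\S5]{MNN19}}]\label{lem:vanishing}
If $\Phi^H\uE\neq0$, then $H$ is an abelian $p$-group of rank at most $n$.
\end{Lem}

\begin{proof}
A non-abelian $H$ has an irreducible complex representation $U$ of dimension $d>1$. The projective bundle theorem gives $\uE^{\oplus d}\simeq\uE\otimes\mathbb D(\mathbb P(U)_+)$ in $\Sp_H$. Since $\mathbb P(U)^H$ is empty, this forces $\Phi^H\uE=0$.

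So $H$ is abelian, and $e_H=\prod_{\chi\neq1}e(\chi)$, where $\chi$ runs through the characters of $H$. A character of prime order $\ell\neq p$ has zero Euler class, because $E^0(B\mathbb Z/\ell)=E^0$. Hence $H$ is a $p$-group.

Choose a prime $\q\subset E^0(BH)$ with $e_H\notin\q$. Then $\chi\mapsto e(\chi)$ is a homomorphism with trivial kernel from the character group to the maximal ideal of the domain $E^0(BH)/\q$, equipped with the formal group sum. The series $[p](t)$ has at most $p^n$ zeros there, which bounds the rank.
\end{proof}

\subsection{Separating points by transfers of units}

\begin{Rec}\label{rec:norm}
The commutative ring spectrum $E$ has a spectrum of units $\mathrm{gl}_1E$, with $(\mathrm{gl}_1E)^0(X)=E^0(X)^\times$ for spaces $X$; see \cite{May77}. Like any cohomology theory, it has transfers for finite coverings. These are homomorphisms $\Nm_A^G\colon E^0(BA)^\times\to E^0(BG)^\times$ that satisfy the double coset formula
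\[
\res^G_K\Nm_A^G(v)=\prod_{KgA}\Nm^K_{K\cap gAg^{-1}}\bigl(c_g\res^A_{g^{-1}Kg\cap A}(v)\bigr),
\]
where $c_g$ is induced by conjugation.
\end{Rec}

\begin{Prop}\label{prop:injective}
The map $\rho_0\colon\Spc(\Perf_G(\uE))\to\Spec(E^0(BG))$ is injective.
\end{Prop}

\begin{proof}
Let $\cat P_1\neq\cat P_2$. By Theorem~\ref{thm:A}(a) and Lemma~\ref{lem:vanishing}, we have $\cat P_i=\varphi_{A_i}(\cat Q_i)$ for abelian $p$-groups $A_i$ among our representatives. By Corollary~\ref{cor:abelian} and Recollection~\ref{rec:euler}, $\cat Q_i$ corresponds to a prime $\q_i\subset E^0(BA_i)$ with $e_{A_i}\notin\q_i$. By naturality, this correspondence is Weyl-equivariant and $\rho_0(\cat P_i)=(\res^G_{A_i})^{-1}(\q_i)$.

We may assume that $|A_1|\geq|A_2|$. Put $A=A_1$ and $W=W_G(A)$, and define $y\in E^0(BA)$ as follows.
\begin{itemize}
\item If $A_2\neq A$, then $A$ is nontrivial. Let $y=e_A$.
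\item If $A_2=A$, then $\q_1$ and $\q_2$ lie in different $W$-orbits. Primes in different orbits of a finite group have different contractions to the ring of invariants \cite[Chapter 5, Exercise 13]{AM69}. After exchanging the indices if necessary, there is therefore an invariant element $z\in\q_2\setminus\q_1$. Let $y=e_Az\in\q_2$.
\end{itemize}
In both cases, $y$ is a $W$-invariant non-unit that lies outside $\q_1$ and restricts to zero on all proper subgroups of $A$. Since $E^0(BA)$ is local, we can form
\[
b_k=\Nm_A^G(1+y^k)-1\in E^0(BG)\qquad(k\geq1).
\]
In the double coset formula for $v=1+y^k$, the factor indexed by $g$ equals $1$ unless $A\subseteq g^{-1}Kg$. Hence
\[
\res^G_A(b_k)=(1+y^k)^{|W|}-1,
\qquad\text{and}\qquad
\res^G_{A_2}(b_k)=0\ \text{ if }A_2\neq A.
\]
In both cases $b_k\in\rho_0(\cat P_2)$ for all $k$.

In the domain $E^0(BA)/\q_1$, the element $y$ is a nonzero non-unit, so its powers are pairwise distinct. They cannot all be roots of the monic polynomial $(1+t)^{|W|}-1$. Thus $b_k\notin\rho_0(\cat P_1)$ for some $k$.
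\end{proof}

\subsection{Cohomological stratification}

\begin{Rec}[{\cite[Corollary 4.4]{GS99}}]\label{rec:finite}
For every finite group $H$, the $E^*$-module $E^*(BH)$ is finitely generated.
\end{Rec}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Recollection~\ref{rec:euler}, Lemma~\ref{lem:vanishing}, and Corollary~\ref{cor:abelian}, each $\Mod(\Phi^H\uE)$ is stratified with Noetherian spectrum $\Spec(\pi_0\Phi^H\uE)$. This spectrum is empty unless $H$ is an abelian $p$-group of rank at most $n$, and in that case the Weyl group acts on it through $W_G^Q(H)$. Theorem~\ref{thm:A} now shows that $\Mod_G(\uE)$ is stratified and that its spectrum has the stated decomposition.

The modules $x$ for which $\pi_*^Gx$ is finitely generated over $E^*$ form a thick subcategory. By Recollection~\ref{rec:finite} it contains all the generators $R_H$, and hence all compact objects. So $\Hom^*(x,y)=\pi^G_{-*}(\mathbb Dx\otimes y)$ is finitely generated over $E^*$ for compact $x$ and $y$. Therefore $\Mod_G(\uE)$ is finite and satisfies the finiteness conditions of Recollection~\ref{rec:rho}. By Proposition~\ref{prop:injective} and Lemma~\ref{lem:comparison}, $\rho_0$ is a homeomorphism.

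The map $\rho_0$ is the composite of $\rho$ with the continuous map
\[
\Spec^h(E^*(BG))\longrightarrow\Spec(E^0(BG))
\]
that takes degree zero parts. The latter is injective, because $a\in\pi_dE^{BG}$ lies in a homogeneous prime if and only if $u^{-d}a^2$ does. So $\rho$ is a homeomorphism as well, and $\Mod_G(\uE)$ is cohomologically stratified. The two classifications and the telescope conjecture follow from Recollection~\ref{rec:strat}.
\end{proof}

\end{document}
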